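\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}

\newcommand{\real}{\mathbb{R}}
\newcommand{\Loss}{\mathcal{L}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\Gam}{\widehat{\Gamma}}
\newcommand{\gam}{\widehat{\gamma}}
\newcommand{\bs}{\beta^*}
\newcommand{\bh}{\widehat{\beta}}
\newcommand{\nh}{\widehat{\nu}}

\title{Nonconvex regression with noisy and missing data:\\
A proof by one-step contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Correcting the Lasso for noisy or missing covariates produces a nonconvex
quadratic program. Loh and Wainwright showed that its global optima are
statistically accurate, and that gradient methods approach them
geometrically, up to the statistical error. For the penalized program, the
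existing argument combines approximate cone conditions with a recursion on
objective values, restarted over a sequence of epochs. We give a short,
self-contained proof with no epochs and no cone condition on the penalized
iterates: a weighted sum of the squared $\ell_2$- and $\ell_1$-errors
contracts at every step, up to a fixed additive term. The same inequality
handles the constrained program. We keep the original hypotheses, including
their numerical constants, and the bounds hold for all stationary points.
\end{abstract}

\section{Introduction}

Regression data often come with covariates that are measured with error or
only partly recorded. The covariance matrix of the covariates can still be
estimated without bias, but in high dimensions the estimate is typically
indefinite, and the Lasso built from it is nonconvex. Loh and
Wainwright~\cite{LW12} proved two deterministic theorems about this
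estimator, in both its constrained and its Lagrangian form. The first bounds
the distance from a global optimum $\bh$ to the true vector $\bs$. The
second, and harder, shows that gradient iterates come geometrically fast
within a constant multiple of $\|\bh-\bs\|_2$ of $\bh$.

The second theorem is obtained in~\cite{LW12} by observing that two proofs of
Agarwal, Negahban and Wainwright~\cite{ANW12}, written for convex losses,
remain valid without convexity. In the Lagrangian case, that argument has
four parts. A bound on the objective gap places the iterates in an
approximate cone. Within this cone the gap decreases geometrically, down to
a floor that depends on the bound assumed. These two parts are repeated over
epochs with improving bounds, at the cost of a $\log\log$ term in the
iteration count. Finally, the gap is converted into a distance. Later work of
Loh and Wainwright~\cite{LW15} gives a direct statistical analysis of all
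stationary points, but keeps the epochs in its analysis of the algorithm, as
do subsequent extensions (e.g.,~\cite{JSSH21,LWLWY19}). For constrained least
squares, Oymak, Recht and Soltanolkotabi~\cite{ORS15} have a direct
contraction argument. It bounds the distance to $\bs$ by a noise term rather
than by the realized error $\|\bh-\bs\|_2$, and it relies on the constraint
to keep the iterates in a cone.

In this paper, we prove both theorems from first principles. The obstacle is
that the restricted eigenvalue conditions hold only up to a tolerance
$\tau\|\cdot\|_1^2$. Instead of showing that this term is small along the
path of the algorithm, we include it in the quantity that contracts. This
works because, on a bounded $\ell_1$-ball, the linear growth of the penalty
off the support of $\bs$ outweighs the quadratic tolerance. The optimization
theorem then follows from one growth bound, valid on the whole feasible set,
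and the optimality of a single update.

Several ingredients are borrowed. Trading the tolerance against the penalty
by means of the side constraint is the device used for the statistical bound
in~\cite{LW12}, and working from first-order conditions
follows~\cite{LW15}. Our growth bound is a relative of the iterated cone
bound of~\cite{ANW12}. The splitting of the $\ell_1$-norm along the support
and the three-point inequality for a proximal step are standard (e.g.,
\cite{BRT09} and~\cite{CT93}, respectively). Our contribution is the
mixed-norm contraction, together with the form of the growth bound that
yields it.

Section~\ref{SecBackground} sets up the problem, Section~\ref{SecMain} states
the theorems and compares them with the originals, and
Section~\ref{SecProofs} gives the complete proofs.

\medskip\noindent\textbf{Notation.}
We write $S$ for the support of $\bs$, and $\theta_S$ for the restriction of
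a vector $\theta$ to $S$. A universal constant is a number that depends on no
parameter of the problem.

\section{Background and problem setup}
\label{SecBackground}

We recall the estimators, assumptions and algorithms of~\cite{LW12}.

\subsection{Observation model and $M$-estimators}

Let $y_i=\langle x_i,\bs\rangle+\varepsilon_i$ for $i=1,\dots,n$, where
$\bs\in\real^p$ has at most $k$ nonzero entries, $k\ge1$. From the responses
and corrupted copies of the $x_i$, one forms a symmetric matrix $\Gam$ and a
vector $\gam$, which estimate the covariance $\Sigma_x$ and the vector
$\Sigma_x\bs$. For example, if $Z=X+W$ is observed and the rows of $W$ have
covariance $\Sigma_w$, one takes $\Gam=Z^TZ/n-\Sigma_w$ and $\gam=Z^Ty/n$. We
assume the deviation bound
\begin{equation}\label{EqnDev}
\|\gam-\Gam\bs\|_\infty\le\epsilon_n ,
\end{equation}
where $\epsilon_n$ stands for the quantity
$\varphi(\mathbb{Q},\sigma_\varepsilon)\sqrt{(\log p)/n}$ of~\cite{LW12}. The
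estimator minimizes
\[
\phi(\beta):=\Loss(\beta)+\lambda\|\beta\|_1,
\qquad\text{where}\quad
\Loss(\beta):=\tfrac12\beta^T\Gam\beta-\langle\gam,\beta\rangle,
\]
over the ball $\Ball:=\{\beta:\|\beta\|_1\le R\}$. It comes in two versions,
and $\bs$ is feasible in both:
\begin{itemize}
\item[(a)] \emph{Constrained program:} $\lambda=0$ and $R=\|\bs\|_1$.
\item[(b)] \emph{Lagrangian program:} $\lambda\ge4\epsilon_n$ and
$R=b_0\sqrt{k}$, where $b_0\ge\|\bs\|_2$.
\end{itemize}

\subsection{Restricted eigenvalue conditions}

Write $Q(\theta):=\theta^T\Gam\theta$. The lower- and upper-RE conditions,
with parameters $\alpha_1,\alpha_2,\tau>0$, state that for all
$\theta\in\real^p$,
\begin{align}
Q(\theta)&\ge\alpha_1\|\theta\|_2^2-\tau\|\theta\|_1^2,\label{EqnLower}\\
Q(\theta)&\le\alpha_2\|\theta\|_2^2+\tau\|\theta\|_1^2.\label{EqnUpper}
\end{align}
The tolerance $\tau$ is required to satisfy condition (3.3) of~\cite{LW12},
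which reads
\begin{equation}\label{EqnTol}
k\tau\le\frac{\alpha_1}{128}
\qquad\text{and, for the Lagrangian program,}\qquad
R\tau\le\epsilon_n .
\end{equation}

\subsection{Gradient descent algorithms}

Linearizing the loss at a point $u$ gives the convex function
\[
D_u(\beta):=\langle\nabla\Loss(u),\beta-u\rangle
+\lambda\|\beta\|_1-\lambda\|u\|_1 ,
\]
which vanishes at $u$ and satisfies
\begin{equation}\label{EqnTaylor}
\phi(\beta)-\phi(u)=D_u(\beta)+\tfrac12Q(\beta-u).
\end{equation}
Starting from any $\beta^0\in\Ball$, the algorithm computes
\begin{equation}\label{EqnUpdate}
\beta^{t+1}=\mathop{\arg\min}_{\beta\in\Ball}
\Bigl\{D_{\beta^t}(\beta)+\frac{\eta}{2}\|\beta-\beta^t\|_2^2\Bigr\}.
\end{equation}
This is projected gradient descent when $\lambda=0$, and composite gradient
descent~\cite{Nes13} otherwise.

We call $\bh\in\Ball$ \emph{stationary} if $D_{\bh}\ge0$ on $\Ball$. Every
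local or global optimum is stationary. Indeed, for $\beta\in\Ball$ and small
$h>0$, equation~\eqref{EqnTaylor} and convexity give
\[
0\le\phi\bigl(\bh+h(\beta-\bh)\bigr)-\phi(\bh)\le hD_{\bh}(\beta)+O(h^2).
\]

\section{Main results and consequences}
\label{SecMain}

The two theorems are numbered as in~\cite{LW12}.

\subsection{Statistical error}

\begin{theorem}[Statistical error]\label{ThmStat}
Assume~\eqref{EqnDev}, \eqref{EqnLower} and~\eqref{EqnTol}. Then every
stationary point $\bh$ of either program satisfies
\begin{equation}\label{EqnStat}
\|\bh-\bs\|_2\le\frac{4\sqrt{k}\,(\epsilon_n+\lambda)}{\alpha_1}
\qquad\text{and}\qquad
\|\bh-\bs\|_1\le3\sqrt{k}\,\|\bh-\bs\|_2 .
\end{equation}
\end{theorem}

In particular, the bounds (3.4) of~\cite{LW12} hold with $c_0=8$.

\subsection{Optimization error}

\begin{theorem}[Optimization error]\label{ThmOpt}
Assume in addition~\eqref{EqnUpper}, let $\eta\ge2\alpha_2$, and put
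$\gamma:=1-\alpha_1/(8\eta)$. Then $\gamma\in(0,1)$, and there is a universal
constant $c$ such that the following hold for every stationary point $\bh$
and all $t\ge0$.
\begin{itemize}
\item[(a)] For the constrained program,
\begin{align}
\|\beta^t-\bh\|_2^2&\le\gamma^t\|\beta^0-\bh\|_2^2
+c\,\frac{k\tau}{\alpha_1}\|\bh-\bs\|_2^2,\label{EqnOptA}\\
\|\beta^t-\bh\|_1&\le2\sqrt{k}\,\|\beta^t-\bh\|_2
+2\sqrt{k}\,\|\bh-\bs\|_2+\|\bh-\bs\|_1.\label{EqnOptOne}
\end{align}
\item[(b)] For the Lagrangian program, with $g:=\phi(\beta^0)-\phi(\bh)$,
\begin{equation}\label{EqnOptB}
\|\beta^t-\bh\|_2^2\le\frac{16g}{\alpha_1}\,\gamma^t
+c\,\frac{k\tau}{\alpha_1}\|\bh-\bs\|_2^2 .
\end{equation}
\end{itemize}
\end{theorem}

\noindent\emph{Remarks.}
(i) The stepsize in~\cite{LW12} is $\eta=2\alpha_2$, for which $\gamma$
depends only on $\alpha_1/\alpha_2$. Since $k\tau/\alpha_1\le1/128$, part (a)
implies their bounds (3.5) and (3.6). We retain the factor $k\tau/\alpha_1$
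because it shows, as in~\cite{ANW12}, that the optimization error is
eventually of smaller order than the statistical error when
$k\tau/\alpha_1\to0$.

(ii) Put $\delta^2:=c_1\|\bh-\bs\|_2^2$ with $c_1:=c/64$. The last term
of~\eqref{EqnOptB} is at most $\delta^2/2$, so
\begin{equation}\label{EqnTime}
\|\beta^t-\bh\|_2^2\le\delta^2
\qquad\text{for all }\;
t\ge\log\Bigl(\frac{32g}{\alpha_1\delta^2}\Bigr)\Big/\log(1/\gamma),
\end{equation}
and for all $t\ge0$ if $g\le0$. This is the bound (3.7) of~\cite{LW12}, where
the threshold is printed as $T=c_2\log(g/\delta^2)/\log(1/\gamma)$. Whenever
$g\ge2\delta^2$, that exact form follows from~\eqref{EqnTime}, with $c_2=1$
and contraction coefficient $\gamma^{1/m}$, where
$m:=\max\{1,\log_2(64/\alpha_1)\}$ does not depend on $(n,p,k)$.

For smaller $g$, a factor inside the logarithm is necessary, whatever the
constants $c_1$ and $c_2$. Take $\Gam=I$, $\gam=\bs=e_1$ and $R=1$, with
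$\lambda$ and $\tau$ small, so that $\bh=(1-\lambda)e_1$. The starting point
$\beta^0=\bh-\sqrt2\,\delta e_1$ has $g=\delta^2$, hence $T=0$, although
$\|\beta^0-\bh\|_2^2=2\delta^2$.

\subsection{Some consequences}

Corollaries 1--4 of~\cite{LW12} treat additive noise and missing data, for
independent and autoregressive designs, by checking that the deviation and RE
conditions hold with high probability. We have not changed these conditions,
so those calculations apply as they stand, and we do not repeat them.

A stationary point $\widetilde\beta$ is a fixed point of~\eqref{EqnUpdate}.
Starting there and letting $t\to\infty$ in Theorem~\ref{ThmOpt} shows that
any two stationary points satisfy
$\|\widetilde\beta-\bh\|_2^2\le c\,(k\tau/\alpha_1)\|\bh-\bs\|_2^2$.

\section{Proofs}
\label{SecProofs}

Fix a stationary point $\bh$ and put $\nh:=\bh-\bs$. For $\beta\in\Ball$, we
write
\[
\nu:=\beta-\bs,\qquad \Delta:=\beta-\bh=\nu-\nh,\qquad
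s:=\|\nu_S\|_1,\qquad r:=\|\nu_{S^c}\|_1 .
\]
Then $s\le\sqrt{k}\,\|\nu\|_2$ and $r=\|\beta_{S^c}\|_1\le R$, and the
triangle inequality gives $\|\beta\|_1-\|\bs\|_1\ge r-s$.

Both proofs use two observations. The first is that
\begin{equation}\label{EqnPenalty}
D_{\bs}(\beta)\ge\tau r(3r-5s)\qquad\text{whenever }3r>5s.
\end{equation}
For the constrained program this is vacuous, because feasibility forces
$r\le s$. For the Lagrangian program,
$\|\nabla\Loss(\bs)\|_\infty\le\lambda/4$ by~\eqref{EqnDev}, so
\[
D_{\bs}(\beta)\ge-\tfrac{\lambda}{4}(r+s)+\lambda(r-s)
=\tfrac{\lambda}{4}(3r-5s),
\]
and $\lambda/4\ge\tau R\ge\tau r$ by~\eqref{EqnTol}.

The second is a rule for changing the base point. Since
$\nabla\Loss(u)-\nabla\Loss(v)=\Gam(u-v)$,
\begin{equation}\label{EqnBase}
D_u(\beta)-D_u(v)=D_v(\beta)+(u-v)^T\Gam(\beta-v).
\end{equation}
Taking $(u,v)=(\bh,\bs)$ and using $D_{\bh}(\bs)\ge0$, we obtain
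\begin{equation}\label{EqnCompare}
D_{\bh}(\beta)\ge D_{\bs}(\beta)+\nh^T\Gam\nu .
\end{equation}

\subsection{Proof of Theorem~\ref{ThmStat}}

Take $\beta=\bh$, so that~\eqref{EqnCompare} reads
$D_{\bs}(\bh)+Q(\nh)\le0$. By~\eqref{EqnLower} and~\eqref{EqnTol}, we have
$Q(\nh)\ge128\tau s^2-\tau(r+s)^2$. If $3r>5s$, adding~\eqref{EqnPenalty}
would give $0\ge\tau(2r^2-7rs+127s^2)$, which is impossible because this form
is positive definite and $r>0$. Hence $3r\le5s$, and
$\|\nh\|_1\le3s\le3\sqrt{k}\,\|\nh\|_2$. Consequently,
\[
\tfrac34\alpha_1\|\nh\|_2^2\le(\alpha_1-9k\tau)\|\nh\|_2^2\le Q(\nh)
\le-D_{\bs}(\bh)\le(\epsilon_n+\lambda)\|\nh\|_1
\le3\sqrt{k}\,(\epsilon_n+\lambda)\|\nh\|_2 ,
\]
which completes the proof. \qed

\subsection{Proof of Theorem~\ref{ThmOpt}}

Applying the two RE conditions to a coordinate vector gives
$\alpha_2\ge\alpha_1-2\tau\ge\alpha_1/2$. Thus $\eta\ge\alpha_1$ and
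$\gamma\in[7/8,1)$. Put $E:=5040\,k\tau\|\nh\|_2^2$.

\subsubsection*{Growth bound}

We claim that for every $\beta\in\Ball$,
\begin{equation}\label{EqnGrowth}
F(\beta):=D_{\bh}(\beta)+\tfrac14Q(\Delta)
\;\ge\;\tfrac94\tau\|\Delta\|_1^2-\tfrac12\alpha_1\|\Delta\|_2^2-E .
\end{equation}
The weight $\frac14$ is chosen to absorb the cross term
in~\eqref{EqnCompare}, through the identity
$\nh^T\Gam\nu+\frac14Q(\nu-\nh)=\frac14Q(\nu+\nh)$. Stationarity
and~\eqref{EqnCompare} therefore give, respectively,
\[
F(\beta)\ge\tfrac14Q(\nu-\nh)
\qquad\text{and}\qquad
F(\beta)\ge D_{\bs}(\beta)+\tfrac14Q(\nu+\nh).
\]
Use the first bound if $3r\le5s$, and the second with~\eqref{EqnPenalty}
otherwise. In either case $F(\beta)\ge\tau r(3r-5s)+\frac14Q(\nu\pm\nh)$ for
one choice of sign. Let $\sigma:=s+\|\nh\|_1$, so that
$\|\nu\pm\nh\|_1\le r+\sigma$ for both signs. Applying~\eqref{EqnLower} and
completing a square,
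\begin{align*}
F(\beta)/\tau&\ge r(3r-5\sigma)-\tfrac14(r+\sigma)^2\\
&=\tfrac94(r+\sigma)^2+\tfrac12(r-10\sigma)^2-\tfrac{105}{2}\sigma^2
\;\ge\;\tfrac94\|\Delta\|_1^2-\tfrac{105}{2}\sigma^2 .
\end{align*}
By Theorem~\ref{ThmStat}, $\sigma\le\sqrt{k}\,(\|\Delta\|_2+4\|\nh\|_2)$. The
inequality $(u+v)^2\le\frac65u^2+6v^2$ then gives
$\frac{105}{2}\tau\sigma^2\le63k\tau\|\Delta\|_2^2+E$. Since
$63k\tau\le\alpha_1/2$, the claim follows.

\subsubsection*{One-step contraction}

Write $\Delta^t:=\beta^t-\bh$, and abbreviate $a:=\Delta^{t+1}$ and
$b:=\Delta^t$. The function minimized in~\eqref{EqnUpdate} is $\eta$-strongly
convex, so its value at $\bh$ exceeds its value at $\beta^{t+1}$ by at least
$\frac\eta2\|a\|_2^2$. By~\eqref{EqnBase} with $(u,v)=(\beta^t,\bh)$, this
says that
\begin{equation}\label{EqnThree}
D_{\bh}(\beta^{t+1})+b^T\Gam a
\le\tfrac{\eta}{2}\bigl(\|b\|_2^2-\|a\|_2^2-\|a-b\|_2^2\bigr).
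\end{equation}
Expanding the quadratic forms shows that the left-hand side equals
\[
F(\beta^{t+1})+\tfrac1{12}Q(a+2b)-\tfrac13Q(a-b).
\]
Bound these three terms from below by~\eqref{EqnGrowth}, \eqref{EqnLower}
and~\eqref{EqnUpper}, respectively, using
\begin{gather*}
\|a+2b\|_2^2=3\|a\|_2^2+6\|b\|_2^2-2\|a-b\|_2^2,\\
\|a+2b\|_1^2\le3\|a\|_1^2+6\|b\|_1^2,\qquad
\|a-b\|_1^2\le2\|a\|_1^2+2\|b\|_1^2 .
\end{gather*}
The left-hand side of~\eqref{EqnThree} is then at least
\[
\tfrac43\tau\|a\|_1^2-\tfrac76\tau\|b\|_1^2
-\tfrac{\alpha_1}{4}\|a\|_2^2+\tfrac{\alpha_1}{2}\|b\|_2^2
-\bigl(\tfrac{\alpha_1}{6}+\tfrac{\alpha_2}{3}\bigr)\|a-b\|_2^2-E .
\]
As $\frac{\alpha_1}{6}+\frac{\alpha_2}{3}\le\frac\eta2$, the terms in
$\|a-b\|_2^2$ may be dropped from both sides. Multiplying by two, we arrive
at the key inequality
\begin{equation}\label{EqnKey}
\bigl(\eta-\tfrac{\alpha_1}{2}\bigr)\|\Delta^{t+1}\|_2^2
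+\tfrac83\tau\|\Delta^{t+1}\|_1^2
\;\le\;(\eta-\alpha_1)\|\Delta^t\|_2^2+\tfrac73\tau\|\Delta^t\|_1^2+2E .
\end{equation}
Each coefficient on the right is smaller than its counterpart on the left, so
it only remains to iterate.

\subsubsection*{Proof of part (a)}

Here every feasible point has $r\le s$, so $\|\Delta\|_1\le2s+\|\nh\|_1$.
Since $s\le\sqrt{k}\,(\|\Delta\|_2+\|\nh\|_2)$, this
proves~\eqref{EqnOptOne}. By Theorem~\ref{ThmStat}, it follows that
$\|\Delta^t\|_1^2\le8k\|\Delta^t\|_2^2+50k\|\nh\|_2^2$, and so
$\frac73\tau\|\Delta^t\|_1^2\le\frac{\alpha_1}{4}\|\Delta^t\|_2^2+E$.
Now~\eqref{EqnKey} gives
\[
\bigl(\eta-\tfrac{\alpha_1}{2}\bigr)\|\Delta^{t+1}\|_2^2
\le\bigl(\eta-\tfrac{3\alpha_1}{4}\bigr)\|\Delta^t\|_2^2+3E .
\]
The ratio of the two coefficients is at most $\gamma$, and summing the
geometric series yields
$\|\Delta^t\|_2^2\le\gamma^t\|\Delta^0\|_2^2+12E/\alpha_1$.

\subsubsection*{Proof of part (b)}

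Let $V_t:=(\eta-\frac{\alpha_1}{2})\|\Delta^t\|_2^2
+\frac83\tau\|\Delta^t\|_1^2$. Since $\gamma\ge7/8$ and
$\eta-\alpha_1\le\gamma(\eta-\frac{\alpha_1}{2})$,
inequality~\eqref{EqnKey} gives $V_{t+1}\le\gamma V_t+2E$. Hence
\[
\tfrac\eta2\|\Delta^t\|_2^2\le V_t\le\gamma^tV_0+16\eta E/\alpha_1 .
\]
To bound $V_0$, we use~\eqref{EqnTaylor} and $D_{\bh}\ge0$, followed
by~\eqref{EqnGrowth} and~\eqref{EqnLower}:
\[
2g\ge F(\beta^0)+\tfrac34Q(\Delta^0)
\ge\tfrac{\alpha_1}{4}\|\Delta^0\|_2^2+\tfrac32\tau\|\Delta^0\|_1^2-E
\ge\tfrac{\alpha_1}{4\eta}V_0-E .
\]
The last two displays give $\|\Delta^t\|_2^2\le(16g\gamma^t+40E)/\alpha_1$.
Thus~\eqref{EqnOptA} and~\eqref{EqnOptB} both hold with $c=40\cdot5040$. \qed

\section{Discussion}

We have derived the optimization guarantees of~\cite{LW12} from the single
inequality~\eqref{EqnKey}. Because it holds at every feasible point, the
proof needs no prior control of the iterates and no monotonicity of the
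objective. We have not tried to optimize the constant $c$.

The argument uses the quadratic form of the loss, in the
identity~\eqref{EqnBase} and in the two polarization steps. It therefore does
not replace the results of~\cite{ANW12,LW15} for general losses and
regularizers. It would be interesting to know how far a potential that
includes the tolerance term can shorten those proofs, or the analysis of
distributed methods such as~\cite{JSSH21}.

\begin{thebibliography}{9}

\bibitem{ANW12}
A.~Agarwal, S.~Negahban and M.~J. Wainwright (2012).
Fast global convergence of gradient methods for high-dimensional statistical
recovery. \emph{Ann. Statist.} \textbf{40} 2452--2482.

\bibitem{BRT09}
P.~J. Bickel, Y.~Ritov and A.~B. Tsybakov (2009).
Simultaneous analysis of Lasso and Dantzig selector.
\emph{Ann. Statist.} \textbf{37} 1705--1732.

\bibitem{CT93}
G.~Chen and M.~Teboulle (1993).
Convergence analysis of a proximal-like minimization algorithm using Bregman
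functions. \emph{SIAM J. Optim.} \textbf{3} 538--543.

\bibitem{JSSH21}
Y.~Ji, G.~Scutari, Y.~Sun and H.~Honnappa (2021).
Distributed sparse regression via penalization. arXiv:2111.06530.

\bibitem{LWLWY19}
X.~Li, D.~Wu, C.~Li, J.~Wang and J.-C. Yao (2019).
Sparse recovery via nonconvex regularized $M$-estimators over
$\ell_q$-balls. arXiv:1911.08061.

\bibitem{LW12}
P.-L. Loh and M.~J. Wainwright (2012).
High-dimensional regression with noisy and missing data: Provable guarantees
with nonconvexity. \emph{Ann. Statist.} \textbf{40} 1637--1664.

\bibitem{LW15}
P.-L. Loh and M.~J. Wainwright (2015).
Regularized $M$-estimators with nonconvexity: Statistical and algorithmic
theory for local optima. \emph{J. Mach. Learn. Res.} \textbf{16} 559--616.

\bibitem{Nes13}
Y.~Nesterov (2013).
Gradient methods for minimizing composite functions.
\emph{Math. Program.} \textbf{140} 125--161.

\bibitem{ORS15}
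S.~Oymak, B.~Recht and M.~Soltanolkotabi (2015).
Sharp time--data tradeoffs for linear inverse problems. arXiv:1507.04793.

\end{thebibliography}

\end{document}
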